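\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\rb}{\bar r}
\newcommand{\eps}{\varepsilon}

\title{A simple proof of radial stability for a charged particle in the field of a non-stationary current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\hrule
\begin{abstract}
Garz\'on and Mar\`o showed that a charged particle near a straight wire with a weakly oscillating current has stable, radially periodic motions, surrounded by subharmonic and quasiperiodic ones. We give a simpler proof. When the retarded time is the independent variable, the period map is analytic. Its twist is then inherited from the constant current, where it can be read from the period of small oscillations. The argument needs one derivative of the current instead of four, and excludes only resonances of order at most four. We also correct three points in the original statements.
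\end{abstract}
\hrule

\section{Introduction}

We study a non-relativistic particle of unit mass and charge near an infinite, straight, neutral wire whose current is periodic in time. Its position obeys the Newton--Lorentz equation
\begin{equation}\label{NL}
\ddot{\mathbf q}=E(t,\mathbf q)+\dot{\mathbf q}\times B(t,\mathbf q).
\end{equation}
For a constant current this equation is integrable. The distance to the wire oscillates in a potential well, and the bottom of the well corresponds to a helix \cite{ALP}.

Garz\'on and Mar\`o \cite{GM} proved that under a small periodic modulation of the current the helix becomes a radially periodic motion, which is stable even when the momenta are varied. They differentiate the retarded potential four times and expand the radial equation to third order along the periodic solution. They then check the three inequalities of a criterion of Torres and Zhang \cite{TZ}, which rests on Ortega's analysis of the twist coefficient of a time dependent equation \cite{O}. Finally, they use invariant curves depending continuously on the momenta. We know of no other proof, and the same route is followed for two wires in \cite{MP}. Periodic motions of the relativistic problem are studied in \cite{GT,XXZ}.

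The proof given here is based on three observations.
\begin{itemize}
\item As a function of the distance $r$ and the retarded time $s=t-r/c$, the potential is analytic in $r$. So the period map in the time $s$ is analytic, and no derivatives have to be counted.
\item The twist coefficient is continuous in the size of the modulation. It is enough to know its sign for the constant current, and there it only says that the period increases with the energy. No time dependent stability criterion is needed.
\item The hypotheses of Moser's theorem are open. Nearby momenta therefore have invariant curves of their own, and it does not matter how these curves vary.
\end{itemize}
The two deep results that we quote, the theorems of Moser and Mather on twist maps, also underlie \cite{GM}. No result of \cite{GM,TZ,O} is used.

The ingredients have precedents. A light-like coordinate is a familiar independent variable for particles in plane waves (see \cite{F}), and Levi \cite{Le} changed the independent variable to gain smoothness before applying Moser's theorem. The normal form is Birkhoff's, and its use for stability is classical \cite{SM}. So is the expansion of the period \cite[\S28]{LL}; the relativistic period function is studied in \cite{XXZ}. Section \ref{sec:slow} follows a standard scheme for singular oscillators, as in \cite{FMZ}.

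Section \ref{sec:stat} contains the statements and compares them with those of \cite{GM}. The potential is treated in Section \ref{sec:pot}, the period map in Section \ref{sec:ham}, and the theorems are proved in Section \ref{sec:per}.

\section{Statement of the main results}\label{sec:stat}

The wire is the $z$-axis and $(r,\theta,z)$ are cylindrical coordinates. The current is $I_0+kI(t)$, where $I_0\ne0$ and, throughout the paper,
\begin{equation}\label{hI}
I\in\mathcal C^1(\RR),\qquad I(t+T)=I(t),\qquad \int_0^TI(t)\,dt=0 .
\end{equation}
The model is that of \cite{GM}, with $\mu_0=2\pi$. The fields are $E=-\partial_tA$ and $B=\nabla\times A$, where
\begin{equation}\label{A}
A=-\bigl(I_0\ln r+ka(t,r)\bigr)\hat z,\qquad
a(t,r)=\int_0^\infty\frac{I\bigl(t-\sqrt{r^2+\tau^2}/c\bigr)}{\sqrt{r^2+\tau^2}}\,d\tau .
\end{equation}
The sign in front of $ka$ is immaterial, since $k$ takes both signs. The momenta $L=r^2\dot\theta$ and $p_z=\dot z-I_0\ln r-ka$ are first integrals. A solution with these momenta is called an $(L,p_z)$-solution.

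\begin{Def}\label{def}
An $(L,p_z)$-solution with radial component $r(t)$ is
\begin{itemize}
\item radially $T$-periodic if $r$ is $T$-periodic;
\item radially stable if, for each $\eta>0$, every solution whose data $(\tilde r(0),\dot{\tilde r}(0),\tilde L,\tilde p_z)$ are close enough to $(r(0),\dot r(0),L,p_z)$ satisfies $|\tilde r-r|+|\dot{\tilde r}-\dot r|<\eta$ for all $t>0$;
\item radially $(r_*,p,q)$-subharmonic, for a constant or $T$-periodic $r_*$, if $qT$ is the least multiple of $T$ that is a period of $r$, and $r-r_*$ has exactly $2p$ zeros in $[0,qT)$;
\item radially (generalized) quasiperiodic with frequencies $(1,\omega)$ if $r$ has no period in $T\mathbb N$ and belongs to a family $(r^\xi)_{\xi\in\RR}$ of radial components of $(L,p_z)$-solutions, having one-sided limits in $\xi$, with
\begin{equation}\label{qp}
r^{\xi+1}=r^\xi,\qquad r^\xi(t+T)=r^{\xi+\omega}(t).
\end{equation}
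\end{itemize}
\end{Def}

If the family in \eqref{qp} is continuous in $\xi$, then $r$ is quasiperiodic in the usual sense.

\begin{Def}
A triplet $(\rb,L,p_z)$ with $\rb>0$ and $L\neq0$ is admissible if $L^2=\rb^2I_0(p_z+I_0\ln\rb)$. For such a triplet we put
\[
\omega_0=\frac{\sqrt{2L^2+I_0^2\rb^2}}{\rb^2},\qquad \nu_0=\frac{\omega_0T}{2\pi}.
\]
It is strongly non-resonant if $\nu_0<1/4$.
\end{Def}

\begin{The}\label{TA}
For every admissible triplet there is $k_0>0$ such that, for $|k|<k_0$, equation \eqref{NL} has a radially $T$-periodic $(L,p_z)$-solution $(r_k,\theta_k,z_k)$, continuous in $(t,k)$, with $r_0\equiv\rb$. As $k\to0$, $\dot z_k\to L^2/(I_0\rb^2)$ uniformly.
\end{The}

\begin{The}\label{TB}
Let the triplet be admissible, with $3\nu_0\notin\ZZ$ and $4\nu_0\notin\ZZ$; this includes every strongly non-resonant triplet. There are $k_1,h,C>0$ and numbers $\nu_k=\nu_0+O(k)$ such that the following hold for $|k|<k_1$.
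\begin{itemize}
\item[(i)] The solution of Theorem \ref{TA} is radially stable.
\item[(ii)] For each $\omega\in(\nu_k-h,\nu_k)$ there is an $(L,p_z)$-solution with
\[
\sup|r-r_k|\le C\sqrt{\nu_k-\omega}.
\]
If $\omega$ is irrational, it is radially (generalized) quasiperiodic with frequencies $(1,\omega)$. If $\omega=p/q$ in lowest terms, it is radially $(r_k,p,q)$-subharmonic, and also $(\rb,p,q)$-subharmonic when $\nu_k-\omega\ge Ck^2$.
\item[(iii)] For each irrational $\omega>0$ there is a radially (generalized) quasiperiodic $(L,p_z)$-solution with frequencies $(1,\omega)$. Its radial component tends uniformly to $\rb$ as $k\to0$.
\item[(iv)] For all coprime $p,q\geq1$ with $p/q<h$ there is a radially $(\rb,p,q)$-subharmonic $(L,p_z)$-solution.
\end{itemize}
\end{The}

\begin{Rem}\label{rem}
Theorems 1 and 2 of \cite{GM} assume, respectively, $I\in\mathcal C^2$ with a non-resonance condition, and $I\in\mathcal C^4$ with a strongly non-resonant triplet. They are contained in the statements above, except for three points that are false as printed.
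\begin{enumerate}
\item The limit of $\dot z_k$ is given there as $I_0$. For $k=0$ one has $\dot z=p_z+I_0\ln\rb=L^2/(I_0\rb^2)$, which equals $I_0$ only if $L^2=I_0^2\rb^2$.
\item The integers $p,q$ must be coprime. For $k=0$, a $qT$-periodic radial motion that crosses $\rb$ exactly $2p$ times has period $qT/p$, hence also $qT/\gcd(p,q)$.
\item The subharmonics in (iv) are said there to tend to $\rb$ as $k\to0$. But if $q\nu_0\notin\ZZ$, the implicit function theorem, applied to the $q$-th iterate of the period map, shows that $r_k$ is the only $qT$-periodic radial motion near $\rb$. For $0<\nu_0<1/4$ this rules out convergence for infinitely many pairs $(1,q)$.
\end{enumerate}
The reason for the last point is that motions near $\rb$ turn about $\nu_0$ times around $r_k$ in each period. Item (ii) is the correct local statement, and there $\omega$ is the rotation number around $r_k$. Items (iii) and (iv) are included to cover the printed wording. In (iii), $\omega$ is a frequency in the sense of \eqref{qp} and need not be the rotation number.
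\end{Rem}

\section{The electromagnetic potential in retarded time}\label{sec:pot}

The substitution $\sqrt{r^2+\tau^2}=r+u$ in \eqref{A} gives $a(t,r)=\alpha(t-r/c,r)$, where
\begin{equation}\label{alpha}
\alpha(s,r)=\int_0^\infty\frac{I(s-u/c)}{\sqrt{u(u+2r)}}\,du .
\end{equation}
The variable $r$ no longer occurs in the argument of $I$.

\begin{Pro}\label{Ppot}
The functions $\alpha$ and $\partial_s\alpha$ are continuous on $\RR\times\{\operatorname{Re}r>0\}$, $T$-periodic in $s$ and holomorphic in $r$. For real $r>0$ they are bounded by a constant times $1+r^{-1/2}$.
\end{Pro}

\begin{proof}
The kernel $\kappa=(u(u+2r))^{-1/2}$ is holomorphic in $r$ and satisfies
\[
|\kappa|\le(2u\operatorname{Re}r)^{-1/2},\qquad |\kappa|\le u^{-1},\qquad |\partial_u\kappa|\le u^{-2}.
\]
The first bound controls the integral near $u=0$. By \eqref{hI}, $I$ and $I'$ have bounded primitives. One integration by parts thus shows that the part $u\ge M$ of \eqref{alpha}, and of its $s$-derivative, is $O(1/M)$ uniformly in $(s,r)$. The claims follow from uniform convergence, with $M=1$ for the last one.
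\end{proof}

In particular $a$ is $\mathcal C^1$, and $(\partial_ra)(s+r/c,r)=\partial_r\alpha-\partial_s\alpha/c$ is holomorphic in $r$.

\section{Hamiltonian reduction and the period map}\label{sec:ham}

Equation \eqref{NL} has Hamiltonian $\frac12|\mathbf p-A|^2$, which does not depend on $\theta$ or $z$. Hence it reduces to
\begin{equation}\label{rad}
\ddot r=-\partial_rV_k(t,r),\qquad V_k=\frac{L^2}{2r^2}+\frac12\bigl(p_z+I_0\ln r+ka(t,r)\bigr)^2,
\end{equation}
together with the quadratures $\dot\theta=L/r^2$ and $\dot z=p_z+I_0\ln r+ka$. Fix an admissible triplet. The function $rV_0'(r)$ is increasing and vanishes at $\rb$, and $V_0''(\rb)=\omega_0^2$.

Near the equilibrium $(r,\dot r)=(\rb,0)$ we use the variables
\[
s=t-\frac rc,\qquad w=\dot r-\frac{\dot r^2}{2c}.
\]
Then $\dot r=v(w)$ with $v$ analytic. Since $\dot s=1-\dot r/c$ and $\dot w=\dot s\,\ddot r$, equation \eqref{rad} becomes
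\begin{equation}\label{sys}
\frac{dr}{ds}=\frac{v(w)}{1-v(w)/c},\qquad \frac{dw}{ds}=-(\partial_rV_k)(s+r/c,r).
\end{equation}
This vector field has zero divergence. By Proposition \ref{Ppot} it is continuous and $T$-periodic in $s$, and holomorphic in $(r,w,k,L,p_z)$. Therefore \emph{the period map $P_k$ of \eqref{sys}, from $s=0$ to $s=T$, preserves area and is analytic in the point and in all the parameters.} In the complex coordinate $Z=\omega_0(r-\rb)-iw$, for the fixed momenta, \eqref{sys} reads
\begin{equation}\label{Z}
Z'=i\omega_0Z+F(s,Z,k),\qquad F=O(|Z|^2+|k|),\quad D_ZF=O(|Z|+|k|).
\end{equation}

The change $(t,r,\dot r)\mapsto(s,r,w)$ is bi-Lipschitz and commutes with translations of time. So it preserves periods, the relations \eqref{qp}, and the crossings of two radial components. Solutions near the equilibrium are uniformly Lipschitz, so the distance from a point to the graph of one of them is the same, up to a constant factor, at equal $t$ and at equal $s$. We may therefore prove all the local statements for \eqref{sys}.

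The only computation in the paper concerns $k=0$. Let $\tau(e)$ be the period of the orbit $\frac12\dot r^2+V_0(r)-V_0(\rb)=e$. It is the same in the times $t$ and $s$.

\begin{Pro}\label{Pper}
There is $b>0$ such that $T/\tau(e)=\nu_0-be+O(e^2)$.
\end{Pro}

\begin{proof}
Let $d_j=V_0^{(j)}(\rb)$ and $\ell=L^2/\rb^2$. Solving $V_0(r)-V_0(\rb)=u^2/2$ gives $r=\rb+x_1u+x_2u^2+x_3u^3+\cdots$, with
\[
x_1=\frac1{\omega_0},\qquad x_3=\frac{5d_3^2-3d_2d_4}{72\,\omega_0^7}.
\]
On the orbit put $u=\sqrt{2e}\sin\sigma$ and $\dot r=\sqrt{2e}\cos\sigma$. Then
\[
\tau(e)=\int_0^{2\pi}\frac{dr}{du}\,d\sigma=2\pi\bigl(x_1+3x_3e+O(e^2)\bigr),
\]
so we need $x_3>0$. By admissibility, $V_0(\rb x)=\ell\bigl(\frac1{2x^2}+\ln x\bigr)+\frac12I_0^2\ln^2x$ up to a constant. Hence
\[
\rb^2d_2=2\ell+I_0^2,\qquad \rb^3d_3=-10\ell-3I_0^2,\qquad \rb^4d_4=54\ell+11I_0^2,
\]
and $\rb^6(5d_3^2-3d_2d_4)=176\ell^2+72\ell I_0^2+12I_0^4>0$.
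\end{proof}

\section{Periodic radial oscillations and their twist}\label{sec:per}

\begin{proof}[Proof of Theorem \ref{TA}]
It suffices to find a fixed point of $P_k$ that is continuous in $k$ and is the origin for $k=0$. The quadratures then give $\theta_k$, $z_k$ and the limit of $\dot z_k$. By \eqref{Z}, $DP_0(0)$ is multiplication by $e^{2\pi i\nu_0}$. If $\nu_0\notin\ZZ$, the implicit function theorem gives a locally unique fixed point, analytic in $k$. We denote the corresponding solution of \eqref{Z} by $Z_k(s)=O(k)$.

The case $\nu_0\in\ZZ$ is not needed for Theorem \ref{TB}. In that case, by Proposition \ref{Pper}, $P_0$ maps each small disc bounded by an energy level onto itself and has no fixed point on its boundary. So $\mathrm{id}-P_0$ has degree one there, and $P_k$ has a fixed point in the disc for small $k$. Thus the origin is in the closure of the semianalytic set $\{(k,Z):P_k(Z)=Z,\ k>0\}$. The curve selection lemma \cite{Lo} says that a point in the closure of a semianalytic set is the endpoint of an analytic arc that otherwise lies in the set. Along this arc $k$ is analytic and not constant, so near the endpoint it can be used as a continuous parameter. The same applies to $k<0$.
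\end{proof}

\subsection{Proof of Theorem \ref{TB}, items (i)--(iii)}

We recall the two classical results that we use.

\begin{The}[Moser \cite{Mo}; see also \cite{SM}]\label{Moser}
There are $m\in\mathbb N$ and $\delta_0>0$ with the following property. Let $\nu,y_0\in\RR$ and $0<|\gamma|\le1$. Consider a smooth embedding of the annulus $\RR/\ZZ\times[y_0,y_0+1]$ of the form
\[
\phi_1=\phi+\nu+\gamma\bigl(y+f(\phi,y)\bigr),\qquad y_1=y+\gamma g(\phi,y),
\]
with $\|f\|_{\mathcal C^m}+\|g\|_{\mathcal C^m}<\delta_0$. If every Jordan curve going around the annulus meets its image, then the annulus contains an invariant $\mathcal C^1$ graph $y=\psi(\phi)$.
\end{The}

\begin{The}[Mather \cite{Ma}]\label{Mather}
Let $G$ be a homeomorphism of $\RR\times[0,1]$ that commutes with the unit translation and preserves area, orientation and each boundary line. Assume that its first component is strictly monotone in the second variable. If $\omega$ lies between the rotation numbers of the boundary lines, there is a map $U:\RR\to\RR\times[0,1]$, with non-decreasing first component, such that
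\[
U(\xi+1)=U(\xi)+(1,0),\qquad G(U(\xi))=U(\xi+\omega).
\]
\end{The}

By the monotonicity of $G$, the point $U(\xi)$ is a continuous function of the first components of $U(\xi)$ and $U(\xi+\omega)$. So $U$ has one-sided limits.

From now on $3\nu_0,4\nu_0\notin\ZZ$. We decrease $k_1$ when necessary, and all estimates are uniform in $|k|\le k_1$.

\begin{Pro}\label{Pnf}
For small $k$ there is a local coordinate $\zeta=\Phi_k(Z-Z_k(0))$ in which
\begin{equation}\label{nf}
P_k(\zeta)=\zeta\exp\bigl(2\pi i(\nu_k-\beta_k|\zeta|^2)\bigr)+O(|\zeta|^4),\qquad\beta_k>0.
\end{equation}
Here $\Phi_k$ is a polynomial map of the plane with $\Phi_k(0)=0$ and $D\Phi_0(0)=\mathrm{id}$, and $\Phi_k,\nu_k,\beta_k$ depend smoothly on $k$.
\end{Pro}

\begin{proof}
The derivative of $P_k$ at its fixed point has determinant one and is close to the rotation by $2\pi\nu_0\notin\pi\ZZ$. A linear change close to the identity turns it into multiplication by $\lambda=e^{2\pi i\nu_k}$, and $\lambda^3,\lambda^4\ne1$ for small $k$.

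Passing to the coordinate $\zeta+\mu\zeta^j\bar\zeta^l$ adds $\mu(\lambda^{j-l}-\lambda)$ to the coefficient of $\zeta^j\bar\zeta^l$ and changes no other term of degree at most $j+l$. In degrees two and three we have $1\le|j-l-1|\le4$, except for $\zeta^2\bar\zeta$. So all the other terms of these degrees can be removed, leaving $\lambda\zeta(1+\chi_k|\zeta|^2)+O(|\zeta|^4)$. If $\operatorname{Re}\chi_k\neq0$, then $P_k$ or its inverse maps small closed discs into their interiors, which contradicts the preservation of area. Hence $\chi_k=-2\pi i\beta_k$ with $\beta_k$ real.

It remains to find the sign of $\beta_0$. The map $P_0$ has rotation number $T/\tau(e)$ on the energy level $e$, where $|\zeta|^2=2e+O(e^{3/2})$. By \eqref{nf}, that rotation number is $\nu_0-2\beta_0e+O(e^{3/2})$. Proposition \ref{Pper} gives $\beta_0=b/2>0$, and so $\beta_k>0$ for small $k$.
\end{proof}

Put $\zeta=\eps\sqrt y\,e^{2\pi i\phi}$ with $1\le y\le4$. Then \eqref{nf} becomes
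\begin{equation}\label{tw}
\phi_1=\phi+\nu_k-\beta_k\eps^2y+O(\eps^3),\qquad y_1=y+O(\eps^3),
\end{equation}
where by Taylor's formula the remainders are $O(\eps^3)$ in $\mathcal C^m$. For given $k$ and $\eps$, the same formula holds \emph{in the same coordinates} for the period map of any parameters $(\tilde k,\tilde L,\tilde p_z)$ close enough to $(k,L,p_z)$.

A Jordan curve going around the annulus and its image both surround $\zeta=0$ and enclose the same area, so they meet. We apply Theorem \ref{Moser} with $\gamma=-\beta_k\eps^2$ and $f,g=O(\eps)$. It gives $\eps_0>0$, independent of $k$, such that for $\eps<\eps_0$ each of these maps has invariant graphs
\[
\Gamma_1\subset\{1\le y\le2\},\qquad\Gamma_2\subset\{3\le y\le4\}.
\]

\begin{proof}[Proof of (i)]
The region inside $\Gamma_1$ is invariant. So, for all these parameters, an orbit that starts in $|\zeta|<\eps$ stays in $|\zeta|<2\eps$ in the past and in the future. Since $\eps$ is arbitrarily small, continuous dependence over one period gives the following statement, which contains (i).
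\begin{itemize}
\item[(S)] For each $\eta>0$ there is $\delta>0$ such that, if the parameters are $\delta$-close to $(k,L,p_z)$, every solution that is $\delta$-close to $(r_k,\dot r_k)$ at some time is $\eta$-close to it at all times.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of (ii)]
Define $\eps$ by $\omega=\nu_k-\frac52\beta_k\eps^2$. If $h$ is small, then $\eps<\eps_0$. By \eqref{tw}, for small $\eps_0$ we have $\partial\phi_1/\partial y<0$, and $\phi_1-\phi$ is greater than $\omega$ on $\Gamma_1$ and less than $\omega$ on $\Gamma_2$.

Let $\varrho(\phi,y)$ be the density of the invariant area in the annulus between the two graphs. Take as new abscissa the fraction of its area between the verticals $0$ and $\phi$. Take as new ordinate the fraction of $\int\varrho\,dy$, along the vertical, that lies below $y$. This change sends verticals to verticals and puts $P_k$ in the form required by Theorem \ref{Mather}.

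The solutions starting at the points $U(\xi)$ satisfy \eqref{qp}, and their distance to $Z_k$ is comparable to $\eps$ at all times. This proves the estimate in (ii). Their orbits $(\phi_n,y_n)$ have rotation number $\omega$, so they can have period $l$ only if $l\omega\in\ZZ$. This settles the irrational case. If $\omega=p/q$, then $\phi_q=\phi_0+p$ and the least period is $q$.

To count zeros, let $D=Z-Z_k$. By \eqref{Z}, $D'/D=i\omega_0+O(\eps+|k|)$. So the continuous argument $2\pi\vartheta(s)$ of $D$ is strictly increasing. Up to errors $O(\eps+|k|)$, both $\vartheta(nT)$ and $\phi_n$ increase by $\nu_0$ at each step, and they agree modulo $1$. Hence they differ, up to such an error, by an integer that does not depend on $n$. Thus $D$ makes exactly $p$ turns in time $qT$, and $\operatorname{Re}D$ has $2p$ zeros. These are the zeros of $r-r_k$.

Finally, if $\nu_k-\omega\ge Ck^2$ with $C$ large, then $|k|/\eps$ is small. In that case $|Z-D|<|D|$ and $Z'/Z=i\omega_0+O(\eps+|k|/\eps)$. So $Z$ also makes $p$ turns monotonically, and $r-\rb$ has $2p$ zeros.
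\end{proof}

\begin{proof}[Proof of (iii)]
Choose integers $n\geq1$ and $j$ such that $\omega'=n\omega+j$ lies in $(\nu_k-h,\nu_k)$, with $\nu_k-\omega'<k^2$ if $k\ne0$. If $r^\xi$ is the family that (ii) gives for $\omega'$, then $r^{n\xi}$ satisfies \eqref{qp} for $\omega$. For $k\neq0$ it lies within $O(k)$ of $\rb$.
\end{proof}

\subsection{Proof of Theorem \ref{TB}, item (iv)}\label{sec:slow}

By Remark \ref{rem}, this item cannot be obtained from a local argument. We use the following form of the Poincar\'e--Birkhoff theorem, which does not require uniqueness of solutions.

\begin{The}[\cite{FU}]\label{PB}
Consider a planar Hamiltonian system whose Hamiltonian and its spatial gradient are continuous and $T'$-periodic in time. Consider also a closed annulus bounded by two curves that are strictly star-shaped about the origin. Suppose that the solutions starting in the annulus exist and avoid the origin on $[0,T']$. Suppose that in this time they make more than $p$ turns around the origin if they start on the inner curve, and less than $p$ if they start on the outer one, where $p$ is an integer. Then some $T'$-periodic solution starting in the annulus makes exactly $p$ turns.
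\end{The}

\begin{proof}[Proof of (iv)]
We work in the time $t$ with the coordinate $X=\omega_0(r-\rb)-i\dot r$, and take $T'=qT$ and $h\le\nu_0/2$.

\emph{Inner curve.} Fix a small $\eta$ and apply (S) twice at $k=0$. We get $0<\delta<R<\eta$ such that, for small $k$, solutions starting on $|X|=R$ stay in $|X|<\eta$, and solutions starting in $|X|\geq R$ never enter $|X|<\delta$. For $\delta\le|X|\le\eta$ we have $\dot X/X=i\omega_0+O(\eta+|k|/\delta)$, so the angular velocity exceeds $\omega_0/2$ when $k$ is small. Solutions starting on $|X|=R$ therefore make more than $q\nu_0/2>p$ turns. These choices do not depend on $(p,q)$.

\emph{Outer curve.} Let $\mathcal E=\frac12\dot r^2+V_k$. Its sublevel sets are compact in the half-plane $r>0$, uniformly in $t$. We have $\dot{\mathcal E}=k\dot z\,\partial_ta$, and both $|\dot z|$ and $|L|/r$ are at most $\sqrt{2\mathcal E}$. By Proposition \ref{Ppot}, $|\dot{\mathcal E}|$ is bounded by a constant times $1+\mathcal E$. So solutions are global, and on $[0,qT]$ the function $1+\mathcal E$ is comparable to its maximum $N$, with a constant depending on $q$.

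If a solution meets the line $r=\rb$ in this interval, then $r\le\rb+qT\sqrt{2N}$ throughout, and so $V_k=O(\ln^2N)$ whenever $r\ge\rb$. For large $N$ it then cannot meet the ray $\{r\ge\rb,\ \dot r=0\}$. Thus every solution of large energy misses some ray from $X=0$, and makes less than one turn. As outer curve we take a high level of $\frac12\dot r^2+V_0$. It is strictly star-shaped because $(r-\rb)V_0'(r)>0$ for $r\ne\rb$.

On $[0,qT]$ the solutions starting in the annulus stay in a compact part of $r>0$. So we may modify $V_k$ for smaller $r$ and extend it to the whole line. Theorem \ref{PB} gives a $qT$-periodic solution making $p$ turns. It crosses $r=\rb$ transversally and always in the same sense of rotation, hence $2p$ times. If $lT$ is a period, it makes $lp/q$ turns in that time, so $q$ divides $l$.
\end{proof}

\section{Conclusions}

The radial stability found in \cite{GM} follows from one property of the constant current: the period of small radial oscillations increases with the energy. The retarded time makes the period map analytic, continuity carries the twist over to small modulations, and a single application of Moser's theorem handles both the initial data and the momenta. We make no claim about stability when $3\nu_0$ or $4\nu_0$ is an integer, although the radially periodic motion exists in those cases too.

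\end{document}
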